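\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\supp}{\operatorname{supp}}

\title[The divisibility problem and elementary abelian centers]{The divisibility problem for $p$-groups with elementary abelian center}
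\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gasch\"utz's theorem implies that $|G|$ divides $|\Aut(G)|$ for every
finite nonabelian $p$-group $G$ with center of order $p$.
Fern\'andez-Alcober and Thillaisundaram extended this to elementary
abelian centers, except in the case $C_G(Z(\Phi(G)))=\Phi(G)$, which
they left open. We show that divisibility fails in this case for every
odd prime. More precisely, for each $\theta>p/(2p-2)$ there are
two-generator finite $p$-groups $G$ of arbitrarily large order such
that $Z(G)$ is elementary abelian and $|\Out(G)|\le|Z(G)|^\theta$.
The construction uses neither Lie algebras nor $p$-adic analytic
groups.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $G$ is a nonabelian group of $p$-power order. Since
$|\Inn(G)|=|G:Z(G)|$, the order of $G$ divides $|\Aut(G)|$ exactly
when $|Z(G)|$ divides $|\Out(G)|$. Gasch\"utz showed in 1966 that $p$
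always divides $|\Out(G)|$ \cite{Gaschutz}, so divisibility holds if
$Z(G)$ has order $p$. The divisibility conjecture
\cite[Problem~12.77]{Kourovka} predicted that it holds for every $G$.
Gonz\'alez-S\'anchez and Jaikin-Zapirain refuted the conjecture with
groups whose centers have large exponent \cite{GJ}. This leaves the
question whether Gasch\"utz's theorem extends from centers of order
$p$ to centers of exponent $p$: does $|G|$ divide $|\Aut(G)|$ whenever
$Z(G)$ is elementary abelian? Fern\'andez-Alcober and Thillaisundaram
proved that it does if $C_G(Z(\Phi(G)))\ne\Phi(G)$, and they left the
remaining case open \cite[Section~3, Case~2B]{FT}. We show that the
answer is negative for every odd prime, and that $|\Out(G)|$ can fall
short of $|Z(G)|$ by a fixed power.

\begin{mainthm}\label{main}
Let $p$ be an odd prime and let $p/(2p-2)<\theta<1$. There are a
constant $\varepsilon>0$ and two-generator finite $p$-groups $G$ of
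arbitrarily large order such that $Z(G)$ is elementary abelian,
$|Z(G)|\ge|G|^\varepsilon$, and
$$
 |\Out(G)|\le|Z(G)|^\theta .
$$
\end{mainthm}

The number $p/(2p-2)$ equals $3/4$ for $p=3$ and decreases to $1/2$ as
$p$ grows. The bound concerns the whole outer automorphism group and
not only its Sylow $p$-subgroups. As
$|\Aut(G)|/|G|=|\Out(G)|/|Z(G)|$, Theorem~\ref{main} has the following
consequence.

\begin{corollary}\label{divisibility}
For every odd prime $p$ there are $\varepsilon'>0$ and infinitely many
finite nonabelian $p$-groups $G$ with elementary abelian center such
that $|\Aut(G)|\le|G|^{1-\varepsilon'}$. For these groups, $|G|$ does
not divide $|\Aut(G)|$.
\end{corollary}

Our method does not apply to $2$-groups, and we do not decide the
question for $p=2$.

Divisibility is known for many families. Ree established it for groups
of exponent $p$ \cite{Ree}, and Otto for groups of maximal class
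\cite{Otto}. In both families the center is elementary abelian. It
also holds for groups of class two, by Faudree \cite{Faudree}, for
groups of coclass two, by Fouladi, Jamali and Orfi \cite{FJO}, and when
$(G,Z(G))$ is a Camina pair, by Yadav \cite{Yadav}. Eick showed that
there are at most finitely many exceptions among the $2$-groups of any
given coclass \cite{Eick}. Groups with an abelian maximal subgroup are
treated in \cite{FT}. The monograph \cite{PSY} gives an account of the
subject.

In the negative direction, the groups of \cite{GJ} satisfy
$|\Aut(G)|=O(|G|^{40/41})$. In a recent preprint, Gan, Omirov and Ruan
replace $40/41$ by an arbitrary positive exponent when $p\ge7$
\cite{GOR}. Both papers start from a Lie algebra with nonzero center
and few derivations. They pass to a uniform pro-$p$ group $U$ and take
$G=U/U^{p^i}$ with $i$ large. The center of $G$ then has exponent
$p^i$, and it is this growing exponent that makes $Z(G)$ larger than
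$\Out(G)$. In Theorem~\ref{main} the same effect has to come from the
rank of the center.

Our starting point is a module. If $M$ is a finite module for a finite
group $H$, then the group of derivations from $H$ to $M$ has order
\begin{equation}\label{der}
 |\Der(H,M)|=|M|\,\frac{|H^1(H,M)|}{|M^H|}.
\end{equation}
We need $M^H$ to be elementary abelian and larger than $H^1(H,M)$, and
we need this to persist when $H$ is replaced by much larger groups.

Let $n=p^k$ with $k\ge1$, and let $h$ be an integer with $n/p\le h<n$.
In a group with distinguished generators $x$ and $y$, we put
$y_i=x^iyx^{-i}$ and $w=yx$. Consider the relations
\begin{equation}\label{relations}
 x^n=y^p=w^n=1,\qquad [y_0,y_j]=1\quad(1\le j\le h).
\end{equation}
Let $Q$ be the group defined by \eqref{relations} together with
$[y_i,y_j]=1$ for all $i$ and $j$. It is a finite $p$-group. We call a
group $H=\langle x,y\rangle$ \emph{admissible} if it satisfies
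\eqref{relations} and has a homomorphism onto $Q$ preserving the
distinguished generators.

\begin{mainthm}\label{module}
Let $p$ be odd, and put $z=n-n/p$ and $b=n-h-1$, so that $b<z$. There
is a finite $Q$-module $A$, annihilated by $pn$, such that $A^Q$ is
elementary abelian of order $p^z$ and
$$
 |H^1(H,A)|\le p^b
$$
for every finite admissible group $H$.
\end{mainthm}

We prove Theorem~\ref{module} in Section~\ref{sec:module}. In
Section~\ref{sec:infinite}, we take $h$ somewhat smaller than $n/2$ and
construct an infinite admissible group $\Gamma$, together with an
admissible extension of $\Gamma$ by a left ideal of a group ring. For a
large finite $p$-quotient $P$ of $\Gamma$, this gives a finite
admissible group $H$ with an abelian normal subgroup $X$ and $H/X=P$.
In Section~\ref{sec:groups}, an alternating map on $X$ produces an
extension $G$ of $H$ by $A^s\oplus Y$, where $s$ is proportional to
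$|P|$ and $Y$ is a comparatively small module. Each copy of $A$
contributes a factor $p^z$ to $|Z(G)|$ and a factor of at most $p^b$ to
$|\Out(G)|$. The summand $Y$ is there to restrict the action of
automorphisms on $X$. With its help, we show in
Section~\ref{sec:count} that the remaining automorphisms are too few to
make up the difference.

\section{A module with few derivations}\label{sec:module}

From now on $p$ is odd. Modules are left modules, and
$[g,g']=gg'g^{-1}g'^{-1}$. We write $M^H$ for the invariants and $M_H$
for the coinvariants of an $H$-module $M$. From group homology we use
only the long exact sequences, Shapiro's lemma, the homology of cyclic
groups, and the duality between $H_i(H,M)$ and
$H^i(H,\Hom(M,\mathbb Q/\Z))$; see \cite[Chapters~III and~VI]{Brown}.

We keep the numbers $n,h,z,b$ of the introduction. In any group
$\langle x,y\rangle$ we have
\begin{equation}\label{powers}
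 w^i=y_0y_1\cdots y_{i-1}x^i\qquad(i\ge0).
\end{equation}
It follows that $Q=V\rtimes\langle x\rangle$, where $x$ has order $n$
and $V$ is the elementary abelian group on $y_0,\dots,y_{n-1}$ with the
single relation $y_0\cdots y_{n-1}=1$. Any $n-1$ of these generators
form a basis of $V$. If $H$ is admissible, then $x$ has order $n$ in
$H$, and the kernel of $H\to Q$ is the normal closure of the
commutators $[y_i,y_j]$.

Let $\zeta$ be a primitive $n$th root of unity, and put
$$
 R=\Z/pn\Z,\qquad \cO=\Z[\zeta]/pn\Z[\zeta],\qquad \mu=1+p .
$$
The ring $\cO$ is free of rank $z\ge2$ over $R$. It is local with
residue field $\F$. Its maximal ideal $\mathfrak m$ is generated by
$1-\eta$ for any primitive $n$th root of unity $\eta$, and
$\mathfrak m^z=p\cO$. Since $p$ is odd, the exact power of $p$ dividing
$\mu^n-1$ is $pn$. In particular, $\mu^n=1$ in $R$.

Choose $b$ of the $z$ primitive $n$th roots of unity, and let $f^*$ be
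the monic polynomial with these roots. Write
$$
 \tau^n-1=f(\tau)f^*(\tau)\quad\text{in }\Z[\zeta][\tau].
$$
Then $f$ is monic of degree $h+1$, and $f(1)=0$. For a finite
admissible group $H$, let $L(H)=\cO H/\cO H(x-\mu)$, and let $e$ be the
image of $1$ in $L(H)$. The element $v=\mu^{-1}w$ of $\cO H$ satisfies
$v^n=1$. We put
$$
 K(H)=\cO H\,f(v)e,\qquad N(H)=L(H)/K(H).
$$

\begin{lemma}\label{homology}
Let $H$ be finite and admissible. Then $H_0(H,N(H))\cong\cO/p\cO$ and
$|H_1(H,N(H))|\le p^b$.
\end{lemma}
\begin{proof}
Write $L$, $K$ and $N$ for the three modules. The module $L$ is induced
from the $\langle x\rangle$-module $\cO$ on which $x$ acts as $\mu$.
The fixed points of $x$ in $\cO$ are the elements annihilated by $p$,
and they form $n\cO$. The norm element of $\langle x\rangle$ acts as
the integer $(\mu^n-1)/(\mu-1)$, so its image is also $n\cO$. Hence
$H_1(\langle x\rangle,\cO)=0$. By Shapiro's lemma,
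$$
 H_1(H,L)=0,\qquad L_H=\cO/p\cO .
$$
The image of $f(v)e$ in $L_H$ is $f(1)=0$. Therefore $N_H=L_H$, and the
long exact sequence gives $H_1(H,N)\cong K_H$.

The $\cO$-module $K_H$ is generated by the image of $f(v)e$. It is
annihilated by $f^*(\mu^{-1})$, because $f^*(v)f(v)=0$ and $v$ acts on
$K_H$ as $\mu^{-1}$. Each factor $\mu^{-1}-\eta$ of $f^*(\mu^{-1})$ is
congruent to $1-\eta$ modulo $\mathfrak m^2$, and so it generates
$\mathfrak m$. Thus $|K_H|\le|\cO/\mathfrak m^b|=p^b$.
\end{proof}

The commutation relations in \eqref{relations} have not been needed so
far. Their effect is that $N(H)$ does not grow with $H$.

\begin{lemma}\label{stable}
Let $H$ be finite and admissible. Then the kernel of $H\to Q$ acts
trivially on $N(H)$, and $N(H)\cong N(Q)$.
\end{lemma}
\begin{proof}
We also write $e$ for the generator of $N=N(H)$. Let $\cB$ be the
$\cO$-subalgebra of $\End_{\cO}(N)$ generated by
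$y_0,\dots,y_{h-1}$. It contains the inverses of these operators, since
they have finite order. By \eqref{relations}, the elements $y_i$ and
$y_j$ commute whenever $|i-j|\le h$. Hence $\cB$ is commutative and is
centralized by $y_h$.

By \eqref{powers}, we have $v^ie=y_0\cdots y_{i-1}e$. This lies in
$\cB e$ for $0\le i\le h$. As $f$ is monic of degree $h+1$, the
relation $f(v)e=0$ shows that $y_0\cdots y_he\in\cB e$ too. Therefore
$y_he=\gamma e$ for some $\gamma\in\cB$. Since $y_h$ and $\gamma$ both
centralize $\cB$, they agree on $\cB e$.

The algebra $x\cB x^{-1}$ is generated by $y_1,\dots,y_h$, so it
preserves $\cB e$. Consequently
$$
 x\cB e=(x\cB x^{-1})\mu e\subseteq\cB e .
$$
Thus $\cB e$ is invariant under $x$ and $y$, which forces $\cB e=N$. It
follows that $y_h=\gamma$ on all of $N$, and so
$x\cB x^{-1}\subseteq\cB$. Every $y_i$ therefore acts as an element of
the commutative algebra $\cB$. This proves the first assertion. The
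second follows because $N(Q)$ is, by its definition, the module of
coinvariants of $N(H)$ under the kernel of $H\to Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{module}]
Take $A=\Hom(N(Q),\mathbb Q/\Z)$. By Lemma~\ref{stable}, the group
$H^i(H,A)$ is dual to $H_i(H,N(H))$ for each finite admissible $H$. Now
apply Lemma~\ref{homology}.
\end{proof}

\section{An infinite admissible group}\label{sec:infinite}

We now specify $h$. Fix an integer $l\ge2$, and put
$$
 m=2l+1,\qquad d=\lfloor (n-1)/m\rfloor,\qquad h=l(d-1)-2 .
$$
As $n$ grows, $h/n$ tends to $l/m\ge2/5>1/p$. We take $n=p^k$ so large
that $h\ge n/p$ and $d\ge3$. From $md+1\le n\le md+m$ and the
definition of $h$, we get
\begin{equation}\label{room}
 h+1<ld-1,\qquad n-(2h+2)\ge d+m+2 .
\end{equation}

Index the rows and columns of $m\times m$ matrices by $\Z/m\Z$, and
denote the matrix units by $E_{ij}$. Let $W$ be the subgroup of
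$\mathrm{SL}_m(\F[t])$ generated by the elements
$$
 a_i=1+tE_{i,i+l}\qquad(i\in\Z/m\Z),
$$
each of which has order $p$. All elements of $W$ are congruent to $1$
modulo $t$.

\begin{lemma}\label{matrices}
The group $W$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] The elements $a_i$ and $a_j$ commute unless
$j=i\pm l$. Any $m-1$ of the $a_i$ generate a finite group.
\item[\textup{(ii)}] Some element of $W$ has infinite order, and every
nonidentity element of $W$ has infinitely many conjugates.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $E_{i,i+l}E_{j,j+l}$ is zero unless $j=i+l$, which gives
the first statement. Since $l$ is prime to $m$, the arrows $i\to i+l$
form a single cycle of length $m$. Removing one arrow leaves a path.
Hence any $m-1$ of the $a_i$ are unitriangular for a suitable ordering
of the indices. They generate a nilpotent group, which is finite
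because its generators have finite order. This gives (i).

The product $a_0a_la_{2l}\cdots a_{(m-1)l}$ has trace $m+t^m$. The
trace of a matrix of finite order is algebraic over $\F$, so this
product has infinite order.

For $i\ne j$, let $I_{ij}$ be the set of positive integers $r$ with
$1+t^rE_{ij}\in W$. The commutator formula for elementary matrices
gives $I_{ij}+I_{jj'}\subseteq I_{ij'}$ for distinct $i,j,j'$. By
following the cycle, we see that each $I_{ij}$ is nonempty. Then
$I_{ij}+I_{jj'}+I_{j'j}\subseteq I_{ij}$ shows that it is infinite. If
$g\in W$ has finitely many conjugates, then $C_W(g)$ meets each of the
infinite groups $W\cap(1+\F[t]E_{ij})$ nontrivially. So $g$ commutes
with all $E_{ij}$ for $i\ne j$, and it is scalar. The scalar is a unit
of $\F[t]$ congruent to $1$ modulo $t$, whence $g=1$.
\end{proof}

We place the generators of $W$ at well separated coordinates of a
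wreath product, in the manner of the embedding theorem of
B.~H.~Neumann and H.~Neumann \cite{Neumann}. Let $x$ have order $n$.
The base group of $W\wr\langle x\rangle$ consists of the functions
$\varphi:\Z/n\Z\to W$, with $(x\varphi x^{-1})(j)=\varphi(j+1)$. Define
a function $y$ by
$$
 y(id)=a_i,\qquad y(id+1)=a_i^{-1}\qquad(0\le i<m),
$$
and let $y(j)=1$ at all other points. We refer to $\{id,id+1\}$ as the
$i$th \emph{block}. Going around $\Z/n\Z$, the distance from the start
of one block to the start of the next is $d$, with one exception. The
exceptional distance is $n-(m-1)d$, which lies between $d+1$ and $d+m$.
Put
$$
 \Gamma=\langle x,y\rangle\le W\wr\langle x\rangle,\qquad
 U=\langle y_0,\dots,y_{n-1}\rangle .
$$
Then $\Gamma=U\rtimes\langle x\rangle$ and $y_i(j)=y(i+j)$.

\begin{lemma}\label{gamma}
The group $\Gamma$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] It is admissible, and $[y_0,y_{h+1}]=1$.
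\item[\textup{(ii)}] The subgroup $\langle y_{-h},\dots,y_{h+1}\rangle$
is finite.
\item[\textup{(iii)}] It is residually a finite $p$-group, it has an
element of infinite order, and each of its nonidentity elements has
infinitely many conjugates.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $x^n=y^p=1$. By \eqref{powers}, each value of $w^n$ is
conjugate to $y(0)y(1)\cdots y(n-1)=1$. If two values of $y$ do not
commute, then they are taken on blocks whose indices differ by $\pm l$
modulo $m$. The corresponding points have cyclic distance at least
$ld-1$. By \eqref{room}, it follows that $[y_0,y_j]=1$ for
$1\le j\le h+1$.

The coefficient of $t$ in the $(0,l)$ entry is a homomorphism
$W\to\F$. It sends $a_0$ to $1$ and the other $a_i$ to $0$. The induced
map $\Gamma\to\F\wr\langle x\rangle$ sends $y$ to $(1,-1,0,\dots,0)$.
The $n$ translates of this vector have sum zero and span a space of
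dimension $n-1$. So the image of $\Gamma$ is $Q$, and (i) holds.

At any coordinate, the subgroup in (ii) projects onto the group
generated by the values of $y$ at $2h+2$ consecutive points. By
\eqref{room}, the other points form an interval long enough to contain
a whole block. Hence each projection is finite by
Lemma~\ref{matrices}(i), and (ii) follows.

The reductions modulo powers of $t$ map $\Gamma$ onto finite
$p$-groups and separate its elements. Evaluation at $j$ is a surjection
$\rho_j:U\to W$. By Lemma~\ref{matrices}(ii), the group $U$ has an
element of infinite order, and its nonidentity elements have infinitely
many conjugates.

Finally, let $g\in Ux^j$ with $j\not\equiv0\pmod n$, and put
$U_0=\ker\rho_0$. For $\varphi\in U$, the element
$\rho_0(g\varphi g^{-1})$ is conjugate to $\rho_j(\varphi)$. Therefore
$C_{U_0}(g)\le\ker\rho_j$. The support of $y$ has a unique longest gap,
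so it is not invariant under translation by $j$. Thus
$y(i)=1\ne y(i+j)$ for some $i$. Then $y_i\in U_0$ and
$\rho_j(y_i)\ne1$. Hence $\rho_j(U_0)$ is a nontrivial normal subgroup
of $W$, and it is infinite by Lemma~\ref{matrices}(ii). So
$C_{U_0}(g)$ has infinite index in $U_0$, and $g$ has infinitely many
conjugates.
\end{proof}

The relation $[y_0,y_{h+1}]=1$ holds in $\Gamma$ but is not required
for admissibility. We next break it in an extension of $\Gamma$. Let
$\Gamma$ act on its group ring $R\Gamma$ by left multiplication. The
coefficient of a group element $g$ in an element $\phi$ of a group ring
is denoted by $\phi_g$.

\begin{proposition}\label{lift}
The generators $x,y$ have lifts $\hat x,\hat y\in R\Gamma\rtimes\Gamma$
such that $\hat\Gamma=\langle\hat x,\hat y\rangle$ is admissible and
the left ideal $\hat\Gamma\cap R\Gamma$ contains an element $\xi$ with
$\xi_1=1$.
\end{proposition}
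\begin{proof}
By Lemma~\ref{gamma}(ii), the group
$$
 S=\langle y_{-h},\dots,y_{-1},\ y_0y_1,\ y_2,\dots,y_{h+1}\rangle
$$
is finite. Put $\sigma_j=x^j\sum_{g\in S}g$. Then $y_0y_1$ fixes
$\sigma_0$, and
\begin{equation}\label{fix}
 y_i\sigma_j=\sigma_j\qquad\text{if }-h\le i-j\le-1
 \text{ or }2\le i-j\le h+1 .
\end{equation}
Define $\hat x=(0,x)$ and
$\hat y=\bigl((y-1)(\sigma_0+\sigma_{-1}),y\bigr)$. The conjugates of
$\hat y$ by the powers of $\hat x$ are
$$
 \hat y_i=\bigl((y_i-1)(\sigma_i+\sigma_{i-1}),y_i\bigr).
$$

For each $\phi\in R\Gamma$, the map $\iota_\phi(g)=((g-1)\phi,g)$ is a
homomorphism from $\Gamma$ to $R\Gamma\rtimes\Gamma$. We check
\eqref{relations} by using a different $\phi$ for each relation. First,
$\hat x=\iota_0(x)$ and $\hat y=\iota_{\sigma_0+\sigma_{-1}}(y)$, so
$\hat x^n=\hat y^p=1$. Next take $\phi=(1-y)\sigma_{-1}$. Then
$$
 w\phi=y_0(1-y_1)\sigma_0=(y-1)\sigma_0,
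$$
and so $(w-1)\phi=(y-1)(\sigma_0+\sigma_{-1})$. Thus
$\hat y\hat x=\iota_\phi(w)$, which gives $(\hat y\hat x)^n=1$. For
$1\le j\le h$, let $\phi$ be the sum of the $\sigma_i$ over the set
$\{-1,0\}\cup\{j-1,j\}$. By \eqref{fix}, we have
$\hat y_0=\iota_\phi(y_0)$ and $\hat y_j=\iota_\phi(y_j)$, so these two
elements commute. Since $\hat\Gamma$ maps onto $\Gamma$, it is
admissible, and $\hat\Gamma\cap R\Gamma$ is a left ideal.

As $y_0$ and $y_{h+1}$ commute in $\Gamma$, the commutator
$[\hat y_0,\hat y_{h+1}]$ is the element
$$
 (y_0-1)(y_{h+1}-1)(\sigma_{h+1}+\sigma_h-\sigma_0-\sigma_{-1})
$$
of $R\Gamma$. Multiplying on the left by $-x$, we find that
$\hat\Gamma\cap R\Gamma$ contains
$$
 \xi=(y_1-1)(y_{h+2}-1)(\sigma_0+\sigma_1-\sigma_{h+1}-\sigma_{h+2}).
$$
The term involving $\sigma_j$ is supported on $Ux^j$. Hence $\xi_1$ is
the coefficient of the identity in $(y_1-1)(y_{h+2}-1)\sigma_0$. By
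\eqref{room}, we have $2h+3<n$, so the images of
$y_{-h},\dots,y_{h+2}$ in $V$ are linearly independent. Therefore none
of $y_1$, $y_{h+2}$ and $y_1y_{h+2}$ lies in $S$, and $\xi_1=1$.
\end{proof}

\section{The finite groups and their centers}\label{sec:groups}

Fix $\xi$ as in Proposition~\ref{lift}. Put
$$
 F=\supp(\xi)\langle x\rangle\subseteq\Gamma,\qquad \nu=|F|.
$$
The finite set $F$ contains $\supp(\xi)$ and $\langle x\rangle$. We
call a finite $p$-quotient $P$ of $\Gamma$ \emph{deep} if it satisfies
the following conditions.
\begin{enumerate}
\item[(a)] The map $\Gamma\to Q$ factors through $P$, and the kernel of
$P\to Q$ has more than $2\nu$ elements.
\item[(b)] The set $F$ maps injectively to $P$, and each of its
nonidentity elements has at least $4\nu^2$ conjugates in $P$.
\end{enumerate}
Deep quotients exist by Lemma~\ref{gamma}(iii), and a finite
$p$-quotient lying over a deep one is deep. We identify $F$ and $\xi$
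with their images in $P$ and $RP$. An element $u\in P$ is called
\emph{generic} if, for all $g,g'\in F$,
\begin{equation}\label{generic}
 ugu\ne g',\qquad\text{and}\qquad gu=ug'\ \text{ only if }\ g=g'=1 .
\end{equation}
If $P$ lies over a deep quotient $\bar P$, then every preimage of a
generic element of $\bar P$ is generic.

\begin{lemma}\label{choice}
Let $P$ be deep. Then at least half of its elements are generic. If
$u_0$ is generic and $r+1\le|P|/(8\nu^2)$, then there are generic
elements $u_1,\dots,u_r$ such that
\begin{equation}\label{apart}
 u_j\notin Fu_i^{\pm1}F^{-1}\qquad(0\le i,j\le r,\ i\ne j).
\end{equation}
\end{lemma}
\begin{proof}
The equation $ugu=g'$ is equivalent to $(ug)^2=g'g$. It has exactly one
solution $u$, because $|P|$ is odd. These equations exclude at most
$\nu^2\le|P|/4$ elements. For $g\ne1$, the solutions of $gu=ug'$ form a
coset of $C_P(g)$ if there are any. For $g=1\ne g'$, there are none. By
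(b), these equations exclude at most $|P|/4$ further elements.

We choose $u_1,\dots,u_r$ one at a time. An element $u_i$ that has
already been chosen rules out those $u$ for which
$u\in Fu_i^{\pm1}F^{-1}$ or $u_i\in Fu^{\pm1}F^{-1}$. There are at most
$4\nu^2$ such $u$. Since $4\nu^2r<|P|/2$, a generic element is
available at every step.
\end{proof}

The group $G$ depends on a finite $p$-quotient $P$ of $\Gamma$ and a
normal subgroup $D$ of $P$ such that $\bar P=P/D$ is deep. Let $A$ be
the module of Theorem~\ref{module}, regarded as an $RP$-module, and let
$a$ be its minimal number of generators over $RQ$. Put
$$
 s=\left\lfloor\frac{|P|}{16a\nu^2}\right\rfloor,\qquad
 Y=R\bar P/R\bar P(x-\mu),\qquad C=A^s\oplus Y .
$$
We assume that $P$ is large enough to have $s\ge1$. The module $Y$ is
induced from the $\langle x\rangle$-module $R$ on which $x$ acts as
$\mu$. Hence
\begin{equation}\label{sizeY}
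 |Y|=|R|^{|P|/(n|D|)},\qquad |Y^P|=p .
\end{equation}
Let $c_0$ be the image of $1$ in $Y$, and let $c_1,\dots,c_{as}$
generate the module $A^s$.

Choose $u_0\in P$ whose image in $\bar P$ is generic, and apply
Lemma~\ref{choice} with $r=as$. Define $\beta:RP\times RP\to C$ by
$$
 \beta(\phi,\psi)=\sum_{i=0}^{as}\sum_{g\in P}
 (\phi_g\psi_{gu_i}-\phi_{gu_i}\psi_g)\,gc_i .
$$
This map is bilinear, alternating and $P$-equivariant. As in Baer's
construction of groups of class two \cite{Baer}, the rule
$$
 (\phi,c)(\psi,c')=\bigl(\phi+\psi,\ c+c'+\tfrac12\beta(\phi,\psi)\bigr)
$$
makes the set $RP\times C$ into a group $\widetilde T$. The subgroup
$C$ is central in $\widetilde T$, and the commutator of $(\phi,c)$ and
$(\psi,c')$ is $\beta(\phi,\psi)$. The group $P$ acts on $\widetilde T$
coordinatewise, and $(\widetilde T\rtimes P)/C=RP\rtimes P$.

Let $H$ be the image of $\hat\Gamma$ in $RP\rtimes P$. It is a finite
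admissible group, and $X=H\cap RP$ is a left ideal of $RP$ containing
$\xi$. We define $G$ to be the full preimage of $H$ in the finite
$p$-group $\widetilde T\rtimes P$. Writing $T=G\cap\widetilde T$, we
have
$$
 C\le T\le G,\qquad G/T=P,\qquad T/C=X,\qquad G/C=H .
$$

\begin{lemma}\label{derived}
We have $T'=C$. Consequently $G$ is generated by two elements, and
$$
 |\Der(G,A)|\le p^{b-z}|A| .
$$
\end{lemma}
\begin{proof}
We show that $\beta(\xi,u_j\xi)=c_j$ for each $j$. Suppose that
$\xi_g(u_j\xi)_{gu_i}\ne0$. Then $g\in F$ and $gu_i=u_jg'$ for some
$g'\in F$. By \eqref{apart} and \eqref{generic}, this forces $i=j$ and
$g=g'=1$. The corresponding term is $\xi_1^2c_j=c_j$. Suppose next that
$\xi_{gu_i}(u_j\xi)_g\ne0$. Then $u_jg'u_i\in F$ for some $g'\in F$.
This contradicts \eqref{apart} if $i\ne j$, and \eqref{generic} if
$i=j$.

Thus the submodule $T'$ of $C$ contains every $c_j$, and $T'=C$. In
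particular $C\le\Phi(G)$, so any lifts of the two generators of $H$
generate $G$. Since $T$ acts trivially on $A$, a derivation $G\to A$
restricts to a homomorphism on $T$ and vanishes on $T'$. Hence
$\Der(G,A)=\Der(H,A)$, and the bound follows from \eqref{der} and
Theorem~\ref{module}.
\end{proof}

The purpose of the summand $Y$ is to provide a scalar form on $X$ which
has small rank, but whose translates under $P$ have no common radical.

\begin{lemma}\label{form}
There are $g_0\in\ker(P\to Q)$ and $\lambda_0\in\Hom_R(C,R)$ with the
following properties. Put $\lambda(c)=\lambda_0((g_0-1)c)$ for
$c\in C$, and let
$$
 X_0=\{\phi\in X:\lambda(\beta(\phi,\psi))=0\text{ for all }\psi\in X\}.
$$
\begin{enumerate}
\item[\textup{(i)}] The $R$-module $X/X_0$ is generated by at most
$4n|D|$ elements.
\item[\textup{(ii)}] No nonzero $RP$-submodule of $X$ is contained in
$X_0$.
\end{enumerate}
\end{lemma}
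\begin{proof}
Put $\omega=\xi(u_0^{-1}-1)c_0\in Y$. The quotient $Y/pY$ is the
permutation module over $\F$ on the left cosets of $\langle x\rangle$
in $\bar P$. The image of $\omega$ in it is
$$
 \bar\omega=\sum_{g\in\supp(\xi)}\xi_g
 \bigl(gu_0^{-1}\langle x\rangle-g\langle x\rangle\bigr).
$$
We compute the coefficient of $u_0^{-1}\langle x\rangle$, using
\eqref{generic} in $\bar P$. If $gu_0^{-1}=u_0^{-1}x^i$, then
$x^iu_0=u_0g$, and so $g=1$. If $u_0^{-1}\in g\langle x\rangle$, then
$u_0^{-1}$ is an element of $F$ commuting with $u_0$. This would give
$u_0=1$ in $\bar P$, and the identity is not generic. Hence the
coefficient is $\xi_1=1$.

So $\bar\omega$ is nonzero and is supported on at most $2\nu$ cosets.
The kernel of $\bar P\to Q$ meets $\langle x\rangle$ trivially, and
therefore permutes the cosets freely. By (a), it cannot fix
$\bar\omega$. Choose $g_0\in\ker(P\to Q)$ with
$(g_0-1)\omega\notin pY$. The elements $gc_0$, with $g$ running over a
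left transversal of $\langle x\rangle$ in $\bar P$, form an $R$-basis
of $Y$. Let $\lambda_0$ be a coordinate function for this basis which
takes a unit value on $(g_0-1)\omega$, and extend it by zero on $A^s$.
Then $\lambda(\omega)$ is a unit.

We have
$$
 \lambda(\beta(\phi,\psi))=\sum_{g\in P}
 (\phi_g\psi_{gu_0}-\phi_{gu_0}\psi_g)\,\lambda(gc_0).
$$
The factor $\lambda(gc_0)$ vanishes outside two left cosets of
$\langle x\rangle D$. Thus the sum involves at most $4n|D|$
coefficients of $\phi$. It follows that $X/X_0$ is a quotient of a
submodule of $R^{4n|D|}$, which gives (i).

Let $\Sigma$ be the sum of the elements of $P$. A nonzero submodule of
$RP$ contains a fixed element of order $p$, and so it contains
$n\Sigma$. On the other hand,
$$
 \lambda(\beta(n\Sigma,\xi))
 =n\sum_{g\in P}(\xi_{gu_0}-\xi_g)\lambda(gc_0)=n\lambda(\omega)\ne0 .
$$
Hence $n\Sigma\notin X_0$, which gives (ii).
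\end{proof}

\begin{proposition}\label{center}
The center of $G$ is $C^P$. It is elementary abelian of order
$p^{zs+1}$.
\end{proposition}
\begin{proof}
Let $g\in P$ be the image of a central element of $G$. Then $g$ is
central in $P$ and $g\xi=\xi$. The second condition gives
$\xi_g=\xi_1=1$, so $g\in F$. By (b), we conclude that $g=1$. Thus
$Z(G)\le Z(T)$. The group $Z(T)/C$ is a submodule of $X$ contained in
$X_0$, and it is zero by Lemma~\ref{form}(ii). Therefore
$Z(G)=C^P=(A^Q)^s\oplus Y^P$. Its structure is given by
Theorem~\ref{module} and \eqref{sizeY}.
\end{proof}

\section{Counting automorphisms}\label{sec:count}

We keep the notation of Section~\ref{sec:groups}. Recall that
$|R|=p^{k+1}$.

\begin{proposition}\label{bound}
We have
$$
 \log_p|\Out(G)|\le bs+1+\log_p|P|
 +(k+1)\left(\frac{2|P|}{n|D|}+16n^2|D|^2+\frac{|P|}{\exp P}\right).
$$
\end{proposition}
\begin{proof}
We construct a chain $\Aut(G)\ge\cA_1\ge\cA_2\ge\cA_3\ge\cA_4$ and
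bound the successive indices.

Let $\cA_1$ be the stabilizer of the projection $G\to P$ in the action
of $\Aut(G)$ on $\Hom(G,P)$. Since $G$ has two generators,
$$
 |\Aut(G):\cA_1|\le|P|^2 .
$$
Each $\alpha\in\cA_1$ preserves $T$ and $T'=C$, and is trivial on
$G/T$. It therefore induces $RP$-module automorphisms of $X$ and $C$.
As it respects commutators, we have
$\beta(\alpha\phi,\alpha\psi)=\alpha\beta(\phi,\psi)$ for
$\phi,\psi\in X$.

Let $\cA_2$ be the stabilizer in $\cA_1$ of the map $\lambda$ of
Lemma~\ref{form}. For $\alpha\in\cA_1$ and $c\in C$, we have
$\lambda(\alpha c)=\lambda_0(\alpha(g_0-1)c)$. This is zero for
$c\in A^s$, because $g_0$ acts trivially on $A$. So the orbit of
$\lambda$ lies in $\Hom_R(C/A^s,R)$, and
$$
 |\cA_1:\cA_2|\le|Y| .
$$

The group $\cA_2$ preserves the form $\lambda\circ\beta$ on $X$, and
hence it acts on $X/X_0$. Let $\cA_3$ be the kernel of this action. By
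Lemma~\ref{form}(i),
$$
 |\cA_2:\cA_3|\le|R|^{16n^2|D|^2}.
$$
For $\alpha\in\cA_3$, the image $(\alpha-1)X$ is an $RP$-submodule
contained in $X_0$. By Lemma~\ref{form}(ii), the group $\cA_3$ acts
trivially on $X$.

Let $\cA_4$ be the kernel of the action of $\cA_3$ on $H=G/C$. The
automorphisms of $H$ that are trivial on $X$ and on $H/X$ correspond to
the derivations $P\to X$. Thus
$|\cA_3:\cA_4|\le|X|\,|H^1(P,X)|$ by \eqref{der}. Put $M=RP/X$. Since
$H^1(P,RP)=0$, the group $H^1(P,X)$ is a quotient of $M^P$. Take
$g\in P$ of order $\exp P$. The kernel and cokernel of $g-1$ on the
finite group $M$ have the same order, and so
$$
 |M^P|\le|M^{\langle g\rangle}|=|M_{\langle g\rangle}|
 \le|(RP)_{\langle g\rangle}|=|R|^{|P|/\exp P}.
$$
It follows that
$$
 |\cA_3:\cA_4|\le|X|\,|R|^{|P|/\exp P}.
$$

An element $\alpha$ of $\cA_4$ is determined by the derivation
$g\mapsto\alpha(g)g^{-1}$ from $G$ to $C$. By Lemma~\ref{derived},
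$$
 |\cA_4|\le|\Der(G,A)|^s\,|\Der(G,Y)|\le p^{(b-z)s}|A|^s|Y|^2 .
$$

Proposition~\ref{center} gives
$|\Inn(G)|=p^{-zs-1}|P|\,|X|\,|A|^s|Y|$. Multiplying the five bounds
and dividing by this number, we arrive at
$$
 |\Out(G)|\le p^{bs+1}\,|P|\,|Y|^2\,|R|^{16n^2|D|^2+|P|/\exp P}.
$$
By \eqref{sizeY}, this is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For fixed $l$ and $k\to\infty$, we have
$$
 \frac bz=\frac{n-h-1}{n-n/p}\longrightarrow
 \frac{l+1}{2l+1}\cdot\frac p{p-1}.
$$
This limit tends to $p/(2p-2)$ as $l\to\infty$. So we can fix $l$, and
then $k$, such that the requirements of Section~\ref{sec:infinite} are
met and $\delta=\theta z-b$ is positive. This fixes $\Gamma$, $A$, $a$
and $\nu$. Put $\kappa=1/(16a\nu^2)$, and fix a power $\Delta$ of $p$
with
$$
 \frac{2(k+1)}{n\Delta}<\delta\kappa .
$$

By Lemma~\ref{gamma}(iii), the group $\Gamma$ has deep quotients
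$\bar P$ of arbitrarily large exponent. Each of them lies under a
finite $p$-quotient $P_1$ of $\Gamma$ with $|P_1|\ge\Delta|\bar P|$.
The kernel of $P_1\to\bar P$ contains a normal subgroup of $P_1$ of
index $\Delta$ in that kernel. Factoring it out, we obtain a pair
$(P,D)$ with $P/D=\bar P$ and $|D|=\Delta$. Consider a sequence of such
pairs with $\exp P\to\infty$, and the corresponding groups $G$.

Along this sequence, $s/|P|$ tends to $\kappa$. The sum of the terms
other than $bs$ in Proposition~\ref{bound}, divided by $|P|$, tends to
$2(k+1)/(n\Delta)$. This sum is therefore eventually at most
$\delta s$. From that point on,
$$
 \log_p|\Out(G)|\le(b+\delta)s=\theta zs\le\theta\log_p|Z(G)| .
$$
The group $G$ has two generators by Lemma~\ref{derived}, and its center
is elementary abelian of order $p^{zs+1}$ by
Proposition~\ref{center}. Finally,
$$
 \log_p|G|\le\log_p|P|+2(k+1)|P|+s\log_p|A|
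$$
is at most a constant multiple of $s$. Hence $|Z(G)|\ge|G|^\varepsilon$
for some $\varepsilon>0$ independent of $P$.
\end{proof}

The restriction to odd primes comes from two competing conditions on
$h$. Theorem~\ref{module} needs $h\ge n/p$, while the infinite group of
Section~\ref{sec:infinite} needs $h<n/2$. For $p=2$ these are
incompatible, and we do not know whether $|G|$ divides $|\Aut(G)|$ for
every nonabelian finite $2$-group with elementary abelian center. The
second condition also keeps $b/z$ above $1/2$. We do not know whether
there is an absolute constant $\theta_0>0$ such that
$|\Out(G)|\ge|Z(G)|^{\theta_0}$ for all nonabelian finite $p$-groups
with elementary abelian center. Theorem~\ref{main} shows that such a
constant is at most $1/2$.

\end{document}
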